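\documentclass[10pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Serre's problem for bimodules over free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D. Quillen (\cite{Quillen}) and A. Suslin (\cite{Suslin}) proved that finitely generated projective modules over a polynomial algebra are free. We show that the analogous statement for bimodules over a free algebra on at least two generators is false, over every field and in every sufficiently large rank. Our bimodules are stably free and their endomorphism rings are domains. The construction also applies to the integral group ring of a product of two non-abelian free groups. We deduce that, for all large $m$, the free algebra of rank $m$ has an epimorphism onto the free algebra of rank $3$ whose kernel contains no coordinate.
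\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. Serre asked whether every finitely generated projective module over a polynomial algebra over $k$ is free, that is, whether every algebraic vector bundle on an affine space is trivial. Quillen (\cite{Quillen}) and Suslin (\cite{Suslin}) showed that this is so.

In noncommutative geometry, the role of the affine space is played by the free algebra $A=k\la g_1,\dots,g_d\ra$, and constructions are tested on the representation spaces of $A$ (\cite{KR}). One-sided projective $A$-modules are free (\cite{Cohn1}). The noncommutative vector bundles, however, are the finitely generated projective \emph{bimodules}. The one-forms and the double derivations of a smooth algebra are bimodules of this kind, and each such bimodule induces a vector bundle on every representation space (\cite{VdB}). Serre's problem thus takes the following form:
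\begin{center}
\emph{Is every finitely generated projective bimodule over a free algebra free?}
\end{center}

Since $A^{\rm op}\simeq A$, this is a question about the tensor product of two free algebras. If one of the factors has a single generator, the answer is yes, by a theorem of Bass (\cite{Bass}). In that case the tensor product is a Sylvester domain, and finitely generated projective modules over Sylvester domains are free (\cite{DS}). Cohn showed that it is no longer a Sylvester domain when both factors have at least two generators (\cite{Cohn2}, see also \cite{KVV}). Its finitely generated projective modules are still stably free (\cite{Waldhausen}), so $K_0$ gives no obstruction. As far as we know, the question has remained undecided in this case.

Non-free stably free modules of rank one are known over polynomial rings with coefficients in a skew field (\cite{OS}), over enveloping algebras and over some group rings (\cite{Dunwoody}, \cite{Stafford}, \cite{IW}). Noncommutative examples of higher rank are much rarer. For integral group rings, Nicholson (\cite{Nicholson1}) obtained examples of rank $r$ as direct sums of modules of rank one, over the free product of $r$ trefoil groups. To get all ranks over one group, he used a group which is not finitely generated.

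We show that the answer to the question is negative. Let $R=k[G\times G']$, where each of $G$ and $G'$ is a free monoid or a free group of finite rank at least $2$, and where $k$ may be any commutative domain. For every $r$ larger than an absolute constant, we construct infinitely many $R$-modules $P$ such that
$$P\oplus R\simeq R^{r+1}\qquad\text{and}\qquad \End_R(P)\ \text{is a domain}$$
(Theorem \ref{main}). These modules are indecomposable, and hence not free. Over a field, the case treated by Bass is therefore the only positive one (Corollary \ref{dichotomy}). For $k=\Z$, we get a single finitely presented group whose group ring has indecomposable stably free modules of every large rank. The resulting bimodules over $A$ become trivial on all representation spaces. They give embeddings of the noncommutative affine $3$-space, in every large codimension, which no automorphism can straighten (Theorem \ref{embedding}).

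Our module is the kernel of a matrix assembled from many Koszul complexes, in a way reminiscent of the monads of \cite{ADHM}. As in the rank one arguments of \cite{OS} and \cite{Stafford}, we compare leading terms. We prove that no non-zero linear form on $P$ vanishes at a non-zero element of $P$.

\medskip

{\bf Convention :}

In Sections 2 to 5, $k$ is a commutative domain and $K$ is its field of fractions. Modules are right modules, and $P^*=\Hom_R(P,R)$. Elements of $R^m$ are written as columns and linear forms as rows. Integer matrices are also regarded as matrices over $K$ and over all the rings that occur. If $Z$ is an alphabet, $K\la Z\ra_j$ is the span of the words of length $j$.

\section{Definitions and generalities}

An $R$-module $P$ is stably free of rank $r$ if $P\oplus R^m\simeq R^{r+m}$ for some $m$. We only use this notion for rings that have a homomorphism to $k$, so the rank is well defined. An element $u\in P$ is unimodular if $\omega(u)=1$ for some $\omega\in P^*$.

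\begin{definition}
A finitely generated projective module $P$ is anisotropic if $\omega(u)\neq0$ for all non-zero $\omega\in P^*$ and all non-zero $u\in P$.
\end{definition}

\begin{proposition}\label{consequences}
Let $P$ be an anisotropic stably free module of rank at least $2$. Then $\End_R(P)$ is a domain, $P$ is indecomposable and $P$ has no unimodular element. In particular, $P$ is not free.
\end{proposition}

\begin{proof}
Let $f$ and $g$ be non-zero endomorphisms of $P$. Choose $u$ with $g(u)\neq0$. As $P$ is projective, there is $\omega\in P^*$ with $\omega\circ f\neq0$. Then $(\omega\circ f)(g(u))\neq0$, so $fg\neq0$. Thus $\End_R(P)$ is a domain, and its only idempotents are $0$ and $1$. A unimodular element generates a direct summand isomorphic to $R$. This summand would be all of $P$, which is excluded by the rank.
\end{proof}

{\bf Notation :} Each of $G$ and $G'$ is a free monoid or a free group. Their bases are $g_1,\dots,g_d$ and $g'_1,\dots,g'_e$, with $d,e\geq2$. We put
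$$R=k[G\times G']=k[G]\otimes_k k[G'].$$

To treat monoids and groups at the same time, we embed $R$ in a ring with a degree function. Let $Z=\{z_1,\dots,z_d\}$ and $Z'=\{z'_1,\dots,z'_e\}$. Let $\Lambda$ be the ring of formal series over $K$ on the direct product of the free monoids on $Z$ and on $Z'$. With a central variable $t$, set
$$S=\Lambda[t,t^{-1}],\qquad S_0=K[t,t^{-1}]\otimes K\la Z\ra\otimes K\la Z'\ra\subset S.$$
The ring $S_0$ is a domain, since it is the algebra of a totally ordered monoid.

A monomial is an element $t^jww'$, where $w$ is a word in $Z$ and $w'$ is a word in $Z'$. Its $Z$-length is $|w|$, and its degree is
$$\deg(t^jww')=2j-|w|-|w'|.$$
An element $f\in S$ involves finitely many powers of $t$. Hence the degrees of its monomials are bounded above, and its component $f_{[m]}$ of degree $m$ lies in $S_0$. If $f\neq0$, we write $\deg f$ for the largest $m$ such that $f_{[m]}\neq0$, and we call $\bar f=f_{[\deg f]}$ the leading form of $f$. We put $\deg0=-\infty$. The same definitions apply to matrices over $S$. If $\deg f\leq m$ and $\deg f'\leq m'$, then
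$$\deg(ff')\leq m+m',\qquad (ff')_{[m+m']}=f_{[m]}f'_{[m']}.$$

We map $R$ to $S$ by
$$g_1\mapsto t(1+z_1),\quad g'_1\mapsto t(1+z'_1),\qquad g_i\mapsto1+z_i,\quad g'_i\mapsto1+z'_i\quad(i\geq2).$$
The Magnus--Fox homomorphism $K[G]\to K\la\!\la Z\ra\!\ra$, $g_i\mapsto 1+z_i$, is injective (\cite{Fox}, and \cite{AD} for arbitrary coefficients). After setting $t=1$, our map is a restriction of the tensor product of two such embeddings. It is therefore injective, and we regard $R$ as a subring of $S$.

\begin{lemma}\label{letters}
Let $\delta>0$ be an even integer and let $N\leq2^{\delta/2}$. There are elements $x_1,\dots,x_N\in k[G]$ and $y_1,\dots,y_N\in k[G']$ of degree $\delta$ such that
$$\bar x_i=t^\delta\xi_i,\qquad \bar y_i=t^\delta\eta_i,$$
where the $\xi_i$ are linearly independent in $K\la Z\ra_\delta$ and the $\eta_i$ are linearly independent in $K\la Z'\ra_\delta$.
\end{lemma}

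\begin{proof}
The elements $g_1^2(g_2-1)^2$ and $g_1(g_1g_2-g_2g_1)$ have the linearly independent leading forms $t^2z_2^2$ and $t^2(z_1z_2-z_2z_1)$. Take for the $x_i$ distinct words of length $\delta/2$ in these two elements. The $y_i$ are obtained in the same way.
\end{proof}

Multiplication $K\la Z\ra_\delta\otimes K\la Z\ra\to K\la Z\ra$ is injective, so the sum $\sum_i\bar x_iS_0$ is direct. The same holds for $\sum_i S_0\bar x_i$, for $\sum_i\bar y_iS_0$ and for $\sum_i S_0\bar y_i$.

\section{Admissible families}

In this section we prepare the integer coefficients of the construction. Let $n\geq10$ and $s=\lfloor n/2\rfloor$. For a column $C$ of length $n$, we denote by $C^-$ the column of its last $s$ entries. For a row $B$ of length $n$, we denote by $B^+$ the row of its first $s$ entries.

A family of size $(n,N)$, where $N\geq 2$, consists of integer columns $C_a,C'_a$ and integer rows $B_a,B'_a$ of length $n$, for $1\leq a\leq N$. We attach to it the matrices
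$$M_a=C_aB'_a+C'_aB_a\in\Mat_n(\Z).$$
For each index $b$, we have linear maps, defined on columns and on rows respectively,
$$\pi_b:K^n\to Q_b=K^s/KC_b^-,\qquad \pi'_b:K^n\to Q'_b=K^s/KB_b^+.$$
They send $C$ to the class of $C^-$ and $B$ to the class of $B^+$.

\begin{definition}
The family is admissible over $K$ if the following conditions hold for every index $b$.
\begin{itemize}
\item[(A1)] The matrices $M_a$, $a\neq b$, generate the additive group $\Mat_n(\Z)$.
\item[(A2)] For $a\neq b$, the columns $C_a^-$, $(C'_a)^-$, $C_b^-$ are linearly independent over $K$.
\item[(A3)] If $\kappa:\Mat_n(K)\to Q_b$ is linear and $\kappa(M_a)\in K\pi_b(C_a)+K\pi_b(C'_a)$ for all $a\neq b$, there is a column $w$ over $K$ such that $\kappa(M)=\pi_b(Mw)$ for all $M$.
\item[(A2$'$)] For $a\neq b$, the rows $B_a^+$, $(B'_a)^+$, $B_b^+$ are linearly independent over $K$.
\item[(A3$'$)] If $\kappa:\Mat_n(K)\to Q'_b$ is linear and $\kappa(M_a)\in K\pi'_b(B_a)+K\pi'_b(B'_a)$ for all $a\neq b$, there is a row $w$ over $K$ such that $\kappa(M)=\pi'_b(wM)$ for all $M$.
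\end{itemize}
\end{definition}

\begin{proposition}\label{existence}
There is an integer $n_0$, independent of $K$, such that admissible families of size $(n,N)$ exist whenever $n\geq n_0$ and $n^4<N\leq n^5$.
\end{proposition}

\begin{proof}
Choose all the entries independently and uniformly in $\{0,1\}$. We use two standard facts, valid over any field (for the first one, see \cite{Odlyzko}).

(i) A random vector of $\{0,1\}^s$ lies in a given subspace of dimension $j$ with probability at most $2^{j-s}$. Indeed, a vector of the subspace is determined by $j$ suitable coordinates.

(ii) A non-zero linear form takes a non-zero value at a random $0$--$1$ point with probability at least $1/2$. For a non-zero quadratic form, the probability is at least $1/4$. To see this, replace each square $u^2$ of a variable by $u$. This gives a non-zero polynomial with the same values and of degree at most one in each variable. Choose a monomial of top degree and fix all the variables outside it. The polynomial that remains is non-zero, so it does not vanish on the whole cube.

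\smallskip
{\it Condition} (A2). By (i), it fails for a given pair $(a,b)$ with probability at most $(1+2+4)2^{-s}$.

\smallskip
For the other conditions, fix $b$ and the data of index $b$. Reveal the data of the indices $a\neq b$ one after another, and divide the first $n^4$ of these indices into $n^3$ consecutive runs of length $n$.

\smallskip
{\it Condition} (A1). Let $L$ be the group generated by the matrices $M_a$ revealed so far. If $L\neq\Mat_n(\Z)$, there are a prime $p$ and a non-zero homomorphism $\chi:\Mat_n(\Z)\to\Z/p$ which vanishes on $L$. Since $\chi(CB'+C'B)$ is a non-zero quadratic form, the next matrix enlarges $L$ with probability at least $1/4$.

We bound the number of enlargements. The covolume of $L$ in its real span is initially $1$. It is always at least $1$, because its square is a positive integer. Each $M_a$ has Euclidean norm at most $2n$. Hence an enlargement which raises the rank multiplies the covolume by at most $2n$, and any other enlargement divides it by at least $2$. There are thus at most $n^2(1+\log_2(2n))<n^3$ enlargements. If (A1) fails for $b$, some run leaves $L$ unchanged although $L$ is a proper subgroup. This has probability at most $n^3(3/4)^n$.

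\smallskip
{\it Condition} (A3). Let $W$ be the space of the maps $\kappa$ which satisfy the hypothesis of (A3) for the indices revealed so far. It contains the space $W_0$ of the maps $M\mapsto\pi_b(Mw)$, and $\dim W\leq n^2s<n^3$. We claim that a given $\kappa\notin W_0$ is excluded by the next quadruple $(C,C',B,B')$ with probability at least $1/16$.

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard rows and put $\kappa_j(C)=\kappa(C\varepsilon_j)$. Since $\kappa\notin W_0$, some $\kappa_j$ is not a scalar multiple of $\pi_b$. Write $\kappa^i$ and $\pi^i$ for the coordinates of $\kappa_j$ and $\pi_b$ in a basis of $Q_b$. The $\pi^i$ are independent linear forms, and there are at least two of them. If all the quadratic forms $\kappa^i\pi^l-\kappa^l\pi^i$ were zero, unique factorization would give $\kappa_j\in K\pi_b$. By (ii), the vectors $\kappa_j(C)$ and $\pi_b(C)$ are therefore independent with probability at least $1/4$.

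Given such a $C$, (i) shows that $\pi_b(C')$ lies outside their span with probability at least $1-2^{3-s}\geq1/2$. In that case $\kappa_j(C)$ is not in $K\pi_b(C)+K\pi_b(C')$. The class of $\kappa(CB'+C'B)$ modulo this plane is then a non-zero linear function of $(B,B')$. It takes a non-zero value with probability at least $1/2$, and the claim follows.

If (A3) fails for $b$, some run leaves $W$ unchanged although $W\neq W_0$. This has probability at most $n^3(15/16)^n$.

\smallskip
The same estimates hold for (A2$'$) and (A3$'$), by transposition. The probability that the family is not admissible is at most
$$14N^22^{-s}+Nn^3(3/4)^n+2Nn^3(15/16)^n.$$
As $N\leq n^5$, this is less than $1$ for $n$ large.
\end{proof}

\section{The module of an admissible family}

We fix an admissible family of size $(n,N)$, an even integer $\delta$ with $2^{\delta/2}\geq N$, and elements $x_i$, $y_i$ as in Lemma \ref{letters}. The corner of an $n\times n$ matrix is the block formed by its first $s$ rows and its last $s$ columns.

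By (A1), the map
$$\mu:\Z^N\to\Mat_n(\Z),\qquad c\mapsto\sum_ac_aM_a$$
is surjective. Put $N'=s^2+N-n^2\leq N$, and choose $c^0,c^1,\dots,c^{N'}\in\Z^N$ as follows:
\begin{itemize}
\item $\mu(c^0)$ is the identity matrix;
\item $-\mu(c^1),\dots,-\mu(c^{s^2})$ are the $s^2$ matrix units of the corner;
\item the $c^i$ with $i>s^2$ form a basis of $\Ker\mu$.
\end{itemize}
Define
$$\ell_a=c^0_a+\sum_{i=1}^{N'}c^i_ax_i\in k[G].$$
Then
\begin{equation}\label{identity}
\sum_a\ell_aM_a=1-E,
\end{equation}
where $E$ has the entries $x_1,\dots,x_{s^2}$ in the corner and zero elsewhere. Since $2s\leq n$, the last $s$ rows and the first $s$ columns of $E$ are zero, and $E^2=0$.

By (A1), for each $a$ there is an element of $\Ker\mu$ whose $a$th coordinate is $1$. Hence the $c^i_a$ with $i\geq1$ are not all zero in $K$. It follows that $\deg\ell_a=\delta$ and that $\bar\ell_a=\sum_{i\geq1}c_a^i\bar x_i\neq0$.

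\begin{lemma}\label{relations}
Let $V$ be a $K$-vector space and let $v_1,\dots,v_N\in V\otimes S_0$. If $\sum_a\bar\ell_av_a=0$, or if $\sum_av_a\bar\ell_a=0$, there is a $K$-linear map $\kappa:\Mat_n(K)\to V\otimes S_0$ such that $\kappa(M_a)=v_a$ for all $a$.
\end{lemma}

\begin{proof}
The sums $\sum_i\bar x_iS_0$ and $\sum_iS_0\bar x_i$ are direct and $S_0$ is a domain. In both cases we get $\sum_ac^i_av_a=0$ for all $i\geq1$. As $\mu$ is a split surjection, the $c^i$ with $i>s^2$ span the kernel of $\mu\otimes K$. So the map $c\mapsto\sum_ac_av_a$ factors through $\mu\otimes K$.
\end{proof}

\begin{definition}
Let $\lambda$ be the $n\times2N$ matrix and $\rho$ the $2N\times n$ matrix over $R$ whose blocks of index $a$ are
$$\lambda_a=\begin{pmatrix}C_ay_a+C'_a&\ C_a\ell_a\end{pmatrix},\qquad
\rho_a=\begin{pmatrix}\ell_aB_a\\ B'_a-y_aB_a\end{pmatrix}.$$
The module of the family is $P=\Ker(\lambda:R^{2N}\to R^n)$.
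\end{definition}

\begin{proposition}\label{stably free}
1) The matrix $\Pi=1-\rho(1+E)\lambda$ is an idempotent with image $P$. It satisfies $\lambda\Pi=0$ and $\Pi\rho=0$.

2) One has $P\oplus R\simeq R^{2N-n+1}$.
\end{proposition}

\begin{proof}
1) Since $\ell_a$ and $y_a$ commute, $\lambda_a\rho_a=\ell_aM_a$. By (\ref{identity}), $\lambda\rho=1-E$. The inverse of this matrix is $1+E$, which gives 1).

2) The module $P\oplus R$ is the kernel of the matrix obtained by adding a zero column to $\lambda$. This matrix is surjective. Elementary column operations preserve surjectivity and the isomorphism class of the kernel, and in a surjective matrix they allow us to replace a zero column by an arbitrary column. Replace the zero column by $C_1$, and use it to turn $\lambda_1$ into $(C'_1\ \ 0)$. Replace the new zero column by $C_2$, and continue. We end with the integer matrix whose columns are the $C_a$, the $C'_a$ and $0$. These columns generate $\Z^n$, because $\sum_ac^0_aM_a=1$. So this matrix is equivalent over $\Z$ to $(1_n\ \ 0)$, and its kernel over $R$ is free of rank $2N+1-n$.
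\end{proof}

\section{Anisotropy}

We keep the notation of the previous section. The idea is to represent elements of $P$ and of $P^*$ by vectors of least degree. In their pairing, the term of $\Pi$ which contains $E$ then dominates all the others.

\medskip
{\bf A larger set of generators}

We add one redundant generator to each block. Let $\Theta$ and $\Theta'$ be the block diagonal matrices, of sizes $2N\times3N$ and $3N\times2N$, with blocks
$$\Theta_a=\begin{pmatrix}1&0&\ell_a\\0&1&-y_a\end{pmatrix},\qquad
\Theta'_a=\begin{pmatrix}0&1\\1&0\\y_a&\ell_a\end{pmatrix}.$$
Using $\ell_ay_a=y_a\ell_a$, one finds
\begin{equation}\label{blocks}
\begin{gathered}
\lambda_a\Theta_a=\begin{pmatrix}C_ay_a+C'_a&\ C_a\ell_a&\ C'_a\ell_a\end{pmatrix},\\
\Theta'_a\rho_a=\begin{pmatrix}B'_a-y_aB_a\\ \ell_aB_a\\ \ell_aB'_a\end{pmatrix},\qquad
\Theta'_a\Theta_a=\begin{pmatrix}0&1&-y_a\\1&0&\ell_a\\y_a&\ell_a&0\end{pmatrix}.
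\end{gathered}
\end{equation}
Thus $\lambda\Theta$, $\Theta'\rho$ and $\Theta'\Theta$ all have degree at most $\delta$.

Let $\rho^\circ$ be the $3N\times n$ integer matrix whose block of index $a$ has the rows $0,B'_a,B_a$. Let $\lambda^\circ$ be the $n\times3N$ integer matrix whose block of index $a$ has the columns $0,C'_a,C_a$. Let $\theta_b$ be the column of length $3N$ with entries $\ell_b,-y_b,-1$ in the block of index $b$ and zero elsewhere. Let $\theta'_b$ be the row with entries $\ell_b,y_b,-1$ in that block and zero elsewhere. Then
\begin{equation}\label{trivial}
\Theta\rho^\circ=\rho,\qquad\lambda^\circ\Theta'=\lambda,\qquad\Theta\theta_b=0,\qquad\theta'_b\Theta'=0.
\end{equation}
The non-zero blocks of the leading forms $\bar\theta_b$ and $\bar\theta'_b$ have the entries $\bar\ell_b,-\bar y_b,0$ and $\bar\ell_b,\bar y_b,0$ respectively.

{\bf Notation :} Let $v$ be a column, or $v'$ a row, of length $3N$ over $S_0$, with entries $f_a,p_a,q_a$ in the block of index $a$. We put
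\begin{align*}
\Phi(v)&=\sum_a\Big(C_a^-\bar y_af_a+\bar\ell_a\big(C_a^-p_a+(C'_a)^-q_a\big)\Big),\\
\Phi'(v')&=\sum_a\Big(-f_a\bar y_aB_a^++\big(p_aB_a^++q_a(B'_a)^+\big)\bar\ell_a\Big).
\end{align*}
By (\ref{blocks}), $\Phi$ is given by the last $s$ rows of $(\lambda\Theta)_{[\delta]}$, and $\Phi'$ by the first $s$ columns of $(\Theta'\rho)_{[\delta]}$.

\begin{lemma}\label{kernel}
1) If $\Phi(v)=0$, then $v=\rho^\circ w+\sum_b\bar\theta_bh_b$ for a column $w$ over $S_0$ and elements $h_b\in S_0$.

2) If $\Phi'(v')=0$, then $v'=w\lambda^\circ+\sum_bh_b\bar\theta'_b$ for a row $w$ over $S_0$ and elements $h_b\in S_0$.
\end{lemma}

\begin{proof}
1) For $p,q\in S_0^N$, write $\Psi(p,q)=\sum_a\bar\ell_a\big(C_a^-p_a+(C'_a)^-q_a\big)$.

{\it First step.} Suppose that $\Psi(p,q)\in C_b^-S_0$ for some $b$. We show that there are $w\in S_0^n$ and $h\in S_0$ such that
\begin{equation}\label{solution}
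\begin{gathered}
q_a=B_aw\ \ \text{for all }a,\qquad p_a=B'_aw\ \ \text{for }a\neq b,\qquad p_b=B'_bw+h,\\
\Psi(p,q)=C_b^-\bar\ell_bh.
\end{gathered}
\end{equation}
By Lemma \ref{relations}, there is a linear map $\kappa:\Mat_n(K)\to Q_b\otimes S_0$ with
$$\kappa(M_a)=\pi_b(C_a)p_a+\pi_b(C'_a)q_a\qquad\text{for all }a.$$
Only finitely many monomials of $S_0$ occur in $\kappa$. Applying (A3) to the coefficient of each of them, we get $w\in S_0^n$ with $\kappa(M)=\pi_b(Mw)$. Hence, for all $a$,
$$\pi_b(C_a)(p_a-B'_aw)+\pi_b(C'_a)(q_a-B_aw)=0.$$
For $a\neq b$, the two vectors $\pi_b(C_a)$ and $\pi_b(C'_a)$ are independent by (A2). For $a=b$, we have $\pi_b(C_b)=0$. Moreover $\pi_b(C'_b)\neq0$, since $C_b^-$ and $(C'_b)^-$ are independent by (A2) applied at another index. This proves the first line of (\ref{solution}). The second line follows, because $\sum_a\bar\ell_aM_a=-\bar E$ by (\ref{identity}), and the last $s$ rows of $\bar E$ are zero.

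{\it Second step.} Let $U$ be a vector space complement of $\bigoplus_b\eta_bK\la Z'\ra$ in $K\la Z'\ra$, and let $S_1=K[t,t^{-1}]\otimes K\la Z\ra\otimes U$. Then
$$S_0=S_1\oplus\bigoplus_{b=1}^N\bar y_bS_0,$$
and each summand is stable under left multiplication by the $\bar\ell_a$. Decompose the entries of $v$ accordingly:
$$p=p^0+\sum_b\bar y_bp^b,\qquad q=q^0+\sum_b\bar y_bq^b.$$
As the $\bar\ell_a$ commute with the $\bar y_b$, the equation $\Phi(v)=0$ splits into
$$\Psi(p^0,q^0)=0,\qquad C_b^-f_b+\Psi(p^b,q^b)=0\quad(1\leq b\leq N).$$
Apply the first step to $(p^b,q^b)$ with the index $b$. We get $w^b$ and $h^b$, and $f_b=-\bar\ell_bh^b$ because $C_b^-\neq0$. Apply it to $(p^0,q^0)$ with the index $1$. We get $w^0$ and $h^0$ with $\bar\ell_1h^0=0$, so that $h^0=0$. Altogether,
$$v=\rho^\circ\Big(w^0+\sum_b\bar y_bw^b\Big)-\sum_b\bar\theta_bh^b.$$

2) The same proof applies after exchanging left with right and columns with rows. One exchanges $(C_a,C'_a)$ with $(B_a,B'_a)$ and replaces $\bar y_a$ by $-\bar y_a$. Conditions (A2$'$) and (A3$'$) take the place of (A2) and (A3), and one uses the vanishing of the first $s$ columns of $\bar E$.
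\end{proof}

\begin{lemma}\label{reduced}
1) Let $u\in P$ be non-zero. There is a non-zero column $v$ over $S$ such that $u=\Pi\Theta v$ and $\Phi(\bar v)\neq0$.

2) Let $\omega$ be a non-zero row over $R$ with $\omega=\omega\Pi$. There is a non-zero row $v'$ over $S$ such that $\omega=v'\Theta'\Pi$ and $\Phi'(\bar v')\neq0$.
\end{lemma}

\begin{proof}
The equation $u=\Pi\Theta v$ has solutions over $S$, since $\Theta$ is surjective. Their degrees are integers bounded below by $\deg u-\deg(\Pi\Theta)$. Let $v$ be a solution of least degree $m$.

Suppose that $\Phi(\bar v)=0$, and write $\bar v=\rho^\circ w+\sum_b\bar\theta_bh_b$ by Lemma \ref{kernel}. Taking homogeneous components, we may assume that $w$ is homogeneous of degree $m$ and that each $h_b$ is homogeneous of degree $m-\delta$. The column
$$v-\rho^\circ w-\sum_b\theta_bh_b$$
then has degree less than $m$. It is again a solution, by (\ref{trivial}) and because $\Pi\rho=0$. This contradiction proves 1). The proof of 2) is the same, with $\lambda\Pi=0$.
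\end{proof}

{\bf The pairing}

\begin{proposition}\label{anisotropic}
The module $P$ is anisotropic. Moreover, if $\omega\in P^*$ and $u\in P$ are non-zero, every monomial in the leading form of $\omega(u)$ has $Z$-length at least $\delta$.
\end{proposition}

\begin{proof}
Identify $\omega$ with the row $\omega\circ\Pi$. Choose $v$ and $v'$ as in Lemma \ref{reduced}, and let $m$ and $m'$ be their degrees. As $\Pi^2=\Pi$,
$$\omega(u)=v'\Theta'\Pi\Theta v=v'(\Theta'\Theta)v-(v'\Theta'\rho)(\lambda\Theta v)-(v'\Theta'\rho)E(\lambda\Theta v).$$
By (\ref{blocks}), the three terms have degree at most $m+m'+\delta$, $m+m'+2\delta$ and $m+m'+3\delta$ respectively. Put $\sigma=\Phi'(\bar v')$ and $\tau=\Phi(\bar v)$. These are non-zero vectors of length $s$ over $S_0$. Write $t^\delta\xi_{ij}$, with $1\leq i,j\leq s$, for the entries of the corner of $\bar E$. Then
\begin{equation}\label{top}
\omega(u)_{[m+m'+3\delta]}=-t^\delta\sum_{i,j=1}^s\sigma_i\,\xi_{ij}\,\tau_j.
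\end{equation}
Every monomial on the right has $Z$-length at least $\delta$. It remains to see that the sum is not zero.

Let $\alpha$ and $\beta$ be the largest $Z$-lengths which occur in $\sigma$ and in $\tau$. Let $\sigma^{(\alpha)}$ and $\tau^{(\beta)}$ be the corresponding components. The component of $Z$-length $\alpha+\delta+\beta$ of the sum in (\ref{top}) is
$$\sum_{i,j}\sigma^{(\alpha)}_i\xi_{ij}\tau^{(\beta)}_j\ \in\ K[t,t^{-1}]\otimes\big(K\la Z\ra_\alpha\otimes K\la Z\ra_\delta\otimes K\la Z\ra_\beta\big)\otimes K\la Z'\ra.$$
Choose $i_0$ and $j_0$ with $\sigma^{(\alpha)}_{i_0}\neq0$ and $\tau^{(\beta)}_{j_0}\neq0$. The $\xi_{ij}$ are linearly independent. So there is a linear form on $K\la Z\ra_\delta$ which takes the value $1$ on $\xi_{i_0j_0}$ and $0$ on the others. Applying it to the factor $K\la Z\ra_\delta$, we obtain $\sigma^{(\alpha)}_{i_0}\tau^{(\beta)}_{j_0}$. This is not zero, because $S_0$ is a domain.
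\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $r_0\geq2$ with the following property. Let $k$ be a commutative domain, let each of $G$ and $G'$ be a free monoid or a free group of finite rank at least $2$, and let $R=k[G\times G']$. For every $r\geq r_0$, there are infinitely many pairwise non-isomorphic anisotropic $R$-modules $P$ such that
$$P\oplus R\simeq R^{r+1}.$$
Their endomorphism rings are domains. They are indecomposable, they have no unimodular element and they are not free.
\end{theorem}

\begin{proof}
Let $n$ be the least integer of the same parity as $r$ such that $n^5\geq r$, and put $N=(r+n)/2$. Then $(n-2)^5/2<N\leq n^5$. If $r$ is large, we have $n\geq n_0$ and $N>n^4$. Proposition \ref{existence} gives a family of size $(n,N)$ which is admissible over $K$. For each even $\delta$ with $2^{\delta/2}\geq N$, let $P_\delta$ be the module constructed in Section 4. By Propositions \ref{stably free} and \ref{anisotropic}, it is anisotropic and $P_\delta\oplus R\simeq R^{r+1}$.

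For a non-zero finitely generated projective $R$-module $P$, let $\nu(P)$ be the least $Z$-length of a monomial which occurs in the leading form of a non-zero value $\omega(u)$. This integer depends only on the isomorphism class of $P$, and $\nu(P_\delta)\geq\delta$. Hence the $P_\delta$ lie in infinitely many isomorphism classes. The last assertions follow from Proposition \ref{consequences}.
\end{proof}

\begin{corollary}\label{dichotomy}
Let $k$ be a field, and let each of $G$ and $G'$ be a free monoid or a free group of finite rank. All finitely generated projective $k[G\times G']$-modules are free if and only if $G$ or $G'$ has rank at most $1$.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem \ref{main}. Bass (\cite{Bass}) proved that finitely generated projective modules over $D[G]$ are free when $D$ is a commutative principal ideal domain and $G$ is a free monoid or a free group. If $G'$ has rank at most $1$, this applies to $D=k[G']$.
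\end{proof}

\begin{corollary}
Let $k$, $G$, $G'$ be as in Theorem \ref{main}, and let $H$ be a monoid which has $G\times G'$ as a retract. Then $k[H]$ has stably free modules without unimodular elements in every rank $r\geq r_0$.
\end{corollary}

\begin{proof}
Take $P\otimes_Rk[H]$. Extension of scalars along the retraction gives back $P$, and it carries unimodular elements to unimodular elements.
\end{proof}

\begin{remarks}
1) The last corollary applies to every right-angled Artin group, and to every free partially commutative monoid, whose commutation graph contains an induced square.

2) Our modules become free after one stabilization. The number of stabilizations that may be needed is a different question, studied for $2$-complexes and $4$-manifolds in \cite{Nicholson2}.

3) We have not tried to make $r_0$ small, and we do not determine the least rank of a non-free stably free $R$-module.
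\end{remarks}

\section{Bimodules and representation spaces}

From here on, $k$ is a field. Let $A=k\la g_1,\dots,g_d\ra$. An $A$-bimodule is a right module over $A^e=A^{\rm op}\otimes A$, and the free bimodule of rank one is $A\otimes A$. Reversal of words identifies $A^e$ with $R=k[G\times G]$, where $G$ is the free monoid of rank $d$.

Let $\mathcal O_q$ be the coordinate ring of the space $\Rep_q(A)=\Mat_q(k)^d$ of representations of dimension $q$. The universal representation makes $\Mat_q(\mathcal O_q)$ an $A$-bimodule. Following Van den Bergh (\cite{VdB}), one attaches to a bimodule $M$ the $\mathcal O_q$-module
$$M_q=M\otimes_{A^e}\Mat_q(\mathcal O_q).$$

\begin{theorem}\label{bimodules}
Let $d\geq2$ and $r\geq r_0$. There is a stably free $A$-bimodule $P$ of rank $r$ which is indecomposable and has no unimodular element. For every $q\geq1$, the $\mathcal O_q$-module $P_q$ is nevertheless free of rank $rq^2$.
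\end{theorem}

\begin{proof}
Take $P$ as in Theorem \ref{main}. The functor $M\mapsto M_q$ is additive and sends $A\otimes A$ to a free module of rank $q^2$. So $P_q$ is stably free of rank $rq^2$. Since $\mathcal O_q$ is a polynomial algebra over $k$, it is free by the Quillen--Suslin theorem.
\end{proof}

\section{Double derivations and embeddings}

Let $F_m$ be the free $k$-algebra of rank $m$. A coordinate of $F_m$ is a member of a system of free generators. An epimorphism $F_m\to F_3$ is the noncommutative analogue of an embedding of the affine $3$-space in the affine $m$-space. The kernel of the standard epimorphism is generated by $m-3$ coordinates.

\begin{theorem}\label{embedding}
For every $m\geq r_0+3$, there is a surjective homomorphism $\varphi:F_m\to F_3$ whose kernel contains no coordinate of $F_m$.
\end{theorem}

\begin{proof}
Let $A=F_2$, $R=A^e$ and $r=m-3$. By Theorem \ref{main}, there is a surjective map of bimodules $\psi:R^{r+1}\to R$ whose kernel $P$ has no unimodular element. The tensor algebras $T_A(R^{r+1})$ and $T_A(R)$ are free $k$-algebras of ranks $m$ and $3$. Put $\varphi=T_A(\psi)$. It is surjective, it preserves the tensor degree, and it is the identity in degree $0$.

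Let $\epsilon:F_m\to A$ be the projection on the component of degree $0$, and let $J=\Ker\epsilon$. Then $J/J^2=R^{r+1}$. The kernel of $\varphi$ is contained in $J$, and its image in $J/J^2$ is $P$.

Suppose that $f_1,\dots,f_m$ are free generators of $F_m$ and that $\varphi(f_1)=0$. Let $\partial:F_m\to F_m\otimes F_m$ be the double derivation, that is, the derivation for the outer bimodule structure, such that $\partial f_1=1\otimes1$ and $\partial f_i=0$ for $i>1$. Put $D=(\epsilon\otimes\epsilon)\circ\partial$. It satisfies
$$D(fg)=D(f)\epsilon(g)+\epsilon(f)D(g).$$
Hence $D$ vanishes on $J^2$, and its restriction to $J$ is a map of $A$-bimodules. It induces an $R$-linear form on $J/J^2$ which takes the value $1\otimes1$ on the class of $f_1$. This class is then a unimodular element of $P$, a contradiction.
\end{proof}

\begin{remarks}
1) The theorem gives a generating $m$-tuple of $F_3$ which stays irredundant under all automorphisms of $F_m$. Indeed, if $f_1,\dots,f_m$ are free generators and $\varphi(f_1)=h(\varphi(f_2),\dots,\varphi(f_m))$, then $f_1-h(f_2,\dots,f_m)$ is a coordinate in the kernel.

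2) There is no such phenomenon in the commutative case. Over an infinite field, every closed embedding of the affine $3$-space in the affine $m$-space can be straightened by an automorphism as soon as $m\geq8$ (\cite{Kaliman}, \cite{Srinivas}). A commutative example in codimension one, with $m=4$, is given in \cite{OpenAI}.
\end{remarks}

\end{document}
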